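\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}

\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\syl#1#2{{\rm Syl}_{#1}(#2)}
\def\fit#1{{\bf F}(#1)}
\def\frat#1{{\bf \Phi}(#1)}
\def\GF#1{{\rm GF}(#1)}
\def\FF{\mathbb{F}}
\def\cS{\mathcal{S}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\cU{\mathcal{U}}

\begin{document}

\title[The $\rho$-$\sigma$ problem for class sizes]{On Huppert's $\rho$-$\sigma$ problem\\ for conjugacy class sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group, let $\rho^*(G)$ be the set of primes dividing some conjugacy class size of $G$, and let $\sigma^*(G)$ be the largest number of primes dividing a single class size. B.~Huppert asked how large $|\rho^*(G)|$ can be in terms of $\sigma^*(G)$. Examples of C.~Casolo and S.~Dolfi show that the ratio of these numbers can approach $3$, while the known upper bounds for it are $4$ for solvable groups and $5$ in general. We prove that $|\rho^*(G)|\leq 3\sigma^*(G)-1$ for every nonabelian finite group. We also construct solvable groups with $|\rho^*(G)|=3\sigma^*(G)-5$ and $\sigma^*(G)$ arbitrarily large. Thus the optimal coefficient in Huppert's problem for class sizes is $3$, both for solvable and for arbitrary finite groups.
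\end{abstract}

\maketitle

\section{Introduction}

The conjugacy class sizes of a finite group and the degrees of its irreducible characters have long been studied side by side, and an arithmetical property of one of these sets often has a counterpart for the other (see the survey \cite{CC}). A theme common to both is that the primes involved cannot be spread thinly: many of them must occur together.

For pairs of primes this is well understood. Akhlaghi, Casolo, Dolfi, Khedri and Pacifici \cite{ACDKP} proved that the primes dividing the character degrees of a solvable group can be split into two sets, in such a way that any two primes in the same set divide a common degree. The same statement for class sizes holds in every finite group, by a theorem of Dolfi, Pacifici, Sanus and Sotomayor \cite{DPSS}.

Behind these results lie Huppert's \emph{$\rho$-$\sigma$ problems} \cite{Hu}, which ask for a \emph{single} degree, or a \emph{single} class size, divisible by a large share of the primes. We refer to \cite{ADP} for character degrees, and deal here with class sizes. For an element $x$ of a finite group $G$, let $\pi_G(x)$ be the set of prime divisors of $|G:\cent Gx|$, and put
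\[
\rho^*(G)=\bigcup_{x\in G}\pi_G(x),\qquad \sigma^*(G)=\max_{x\in G}|\pi_G(x)|.
\]

Huppert conjectured that $|\rho^*(G)|\leq 2\sigma^*(G)$ for solvable groups, and Casolo \cite{C} established this inequality for a class of groups which includes all perfect groups. However, Casolo and Dolfi \cite{CD1} found in 1996 solvable groups for which $|\rho^*(G)|/\sigma^*(G)$ is arbitrarily close to $3$, and this left the problem of finding the correct coefficient. To our knowledge, the best upper bounds so far are $|\rho^*(G)|\leq 4\sigma^*(G)$ for solvable groups, due to Zhang \cite{Z}, and $|\rho^*(G)|\leq 5\sigma^*(G)$ for all finite groups, due to Casolo and Dolfi \cite{CD2}. (For the related notion of sub-class size, Yang \cite{Y} has recently shown that the coefficient is $2$.)

Our main result closes the gap.

\begin{thmA}
Let $G$ be a nonabelian finite group. Then
\[
|\rho^*(G)|\leq 3\sigma^*(G)-1.
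\]
Moreover, if $\cS$ is any subset of $\rho^*(G)\setminus\{2,3\}$, then some class size of $G$ is divisible by at least one third of the primes in $\cS$.
\end{thmA}

By refining the examples of Casolo and Dolfi, we also show that at most the additive constant in this bound can be improved.

\begin{thmB}
For every integer $s\geq 1$ there exists a finite solvable group $G$ such that $\sigma^*(G)=2^{s-1}+2$ and $|\rho^*(G)|=3\sigma^*(G)-5$.
\end{thmB}

In particular, we have the following.

\begin{corC}
The smallest constant $c$ such that $|\rho^*(G)|\leq c\,\sigma^*(G)$ for all finite groups $G$ is $c=3$. The same is true if $G$ ranges over the finite solvable groups.
\end{corC}

Theorem A cannot be proved by covering $\rho^*(G)$ with three class sizes, as the groups of Theorem B require at least $s$ of them. We start instead from Casolo's averaging argument \cite{C}. If $q$ is a prime and $Q\in\syl qG$ satisfies $\norm GQ\neq\cent GQ$, then $q\in\pi_G(x)$ for at least half of the elements $x$ of $G$. The difficulty lies with the remaining primes, for which this proportion can be very small. For such a prime, an element centralizes on average exactly one Sylow $q$-subgroup, so the elements centralizing none are at least as numerous as those centralizing two or more. It is therefore enough to understand the primes $q$ for which a given element $x$ centralizes \emph{exactly one} Sylow $q$-subgroup. The new ingredient, Lemma~\ref{second}, is that under mild conditions all these primes divide the class size of one further element $y$. Counting $x$ twice and $y$ once gives the coefficient $3$.

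The classification of finite simple groups enters only through Lemmas~\ref{simple} and~\ref{closure}, which are not needed when $G$ is solvable.

\section{Notation and preliminary results}

All groups are finite, except in the proof of Lemma~\ref{simple}. For a prime $q$ and an element $x$ of a group $G$, we write $\nu_q(x)$ for the number of Sylow $q$-subgroups of $G$ centralized by $x$. Thus $q\in\pi_G(x)$ if and only if $\nu_q(x)=0$. As a group is never the union of the conjugates of a proper subgroup, $\rho^*(G)$ is the set of primes for which the Sylow subgroups of $G$ are not central.

We denote by $\beta(G)$ the set of primes $q$ such that $\norm GQ=\cent GQ$ for $Q\in\syl qG$. By Burnside's theorem, $q\in\beta(G)$ if and only if $G$ has a normal $q$-complement and abelian Sylow $q$-subgroups. This property passes to subgroups and to factor groups.

We say that a prime $q$ is \emph{rigid for $x$ in $G$} if
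\[
q\in\beta(G),\qquad q\nmid o(x),\qquad \nu_q(x)=1.
\]
In this case the Sylow $q$-subgroup $Q$ centralized by $x$ is the only one normalized by $x$. Hence $\cent Gx$ normalizes $Q$, and so
\begin{equation}\label{central}
Q\leq\cent Gx\leq\cent GQ.
\end{equation}
We will also use the following remark: if $Q\langle x\rangle$ acts on a set and $Q$ stabilizes an $\langle x\rangle$-orbit, then $Q$ fixes this orbit pointwise. Indeed, the orbit has length $\ell$ prime to $q$, and the centralizer of an $\ell$-cycle in ${\rm Sym}(\ell)$ has order $\ell$.

For a finite vector space $V$ over a prime field, $\Gamma(V)$ is the group of maps $c\mapsto dc^{\varphi}$, where $V$ is identified with a field $\FF$ of order $|V|$, $d\in\FF^{\times}$ and $\varphi\in{\rm Aut}(\FF)$. The maps with $\varphi=1$ will be called \emph{scalars}. We need the primitive case of an orbit theorem of Manz and Wolf.

\begin{lemma}[{\cite[Theorem 11.3]{MW}}]\label{MW}
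Let $V$ be a finite faithful primitive irreducible module, over a prime field, for the solvable group $H$. Then either $H\leq\Gamma(V)$ for a suitable identification of $V$ with a field, or there exists $v\in V$ such that every prime divisor $q\geq 5$ of $|H|$ divides $|H:\cent Hv|$.
\end{lemma}

The next lemma collects the basic properties of rigid primes.

\begin{lemma}\label{inherit}
Let $q$ be rigid for $x$ in $G$, and let $Q\in\syl qG$ be centralized by $x$.
\begin{enumeratei}
\item If $L$ is a solvable normal subgroup of $G$, then $q$ is rigid for $xL$ in $G/L$.
\item If $G$ is solvable, and $H$ is a subgroup of index prime to $q$ which is normalized by $x$, then $Q\leq H$.
\end{enumeratei}
\end{lemma}

\begin{proof}
We use induction on $|G|$, and we may assume $L\neq1$ in (a) and $G\neq 1$ in (b). Let $W$ be an abelian minimal normal subgroup of $G$, chosen inside $L$ in case (a). If $W$ is a $q$-group, then it lies in every Sylow $q$-subgroup of $G$, and both claims follow by passing to $G/W$. So let $W$ be a $q'$-group.

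Suppose that $R\in\syl qG$ and that $x$ normalizes $RW$. Then $x$ normalizes $\cent WR=\cent W{RW}$, and $R^x=R^{w_0}$ for some $w_0\in W$. The map $w\mapsto R^w$ identifies $W/\cent WR$ with $\syl q{RW}$, and $x$ acts on this set as the affine map $w\mapsto w_0w^x$. Therefore $x$ normalizes exactly one Sylow $q$-subgroup of $RW$ if and only if $x$ has no nontrivial fixed point on $W/\cent WR$. By hypothesis, this is the case for $R=Q$.

For a general $R$ as above, both $RW/W$ and $QW/W$ are Sylow subgroups of $\cent{G/W}{xW}$, because $q\in\beta(G/W)$. An element of this centralizer which conjugates one to the other induces an isomorphism $W/\cent WR\simeq W/\cent WQ$ commuting with $x$. It follows that $x$ normalizes a Sylow $q$-subgroup of $RW$, and so $RW=QW$. Thus $q$ is rigid for $xW$ in $G/W$, and (a) follows by induction.

As for (b), induction gives $QW\leq HW$, so $H\cap QW=R(H\cap W)$ for some $R\in\syl qG$. This subgroup is normalized by $x$, hence we can take $w_0\in H\cap W$. Since $x$ has no nontrivial fixed point on the image of $H\cap W$ in $W/\cent WR$, the map $w\mapsto w_0w^x$ has a fixed point in that image. In other words, $x$ normalizes $R^w$ for some $w\in H\cap W$, and $Q=R^w\leq H$.
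\end{proof}

We close this section with a fact about coprime automorphisms of simple groups.

\begin{lemma}\label{simple}
Let $S$ be a nonabelian simple group, and $q\geq5$ a prime not dividing $|S|$. Let $\alpha$ and $u$ be commuting automorphisms of $S$, where $u$ has order $q$ and $\alpha$ has order prime to $q$. Then $u$ does not centralize $\cent S\alpha$.
\end{lemma}

\begin{proof}
Since $q$ divides $|{\rm Out}(S)|$, the group $S$ is of Lie type and is not the Tits group. Write $S={\bf O}^{r'}(\cK^\psi)$, where $\cK$ is an adjoint simple algebraic group in characteristic $r$ and $\cK^\psi$ is the group of fixed points of a Steinberg endomorphism $\psi$. Let $\cA$ be the group of abstract automorphisms of $\cK$ generated by its bijective endomorphisms, and let $\cA_0$ be the subgroup of algebraic automorphisms. We recall from \cite[Sections 1.15 and 2.5]{GLS} that ${\rm Aut}(S)\simeq\cent{\cA}{\psi}/\langle\psi\rangle$ by restriction, that the inner automorphisms have index dividing $6$ in $\cA_0$, and that $\cA/\cA_0$ is infinite cyclic. Every element of $\cA\setminus\cA_0$ is a Steinberg endomorphism or the inverse of one.

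The index $|\cK^\psi:S|$ is at most $4$, unless $S$ is a linear or unitary group of degree $n$. In that case the index divides $n$, and every prime up to $n$ divides $|S|$. So $|\cK^\psi:S|<q$ in all cases. Consequently $\cK^\psi$ is a $q'$-group, and $u$ centralizes $\cK^\psi/S$.

Let $E$ be the preimage in $\cent{\cA}{\psi}$ of the cyclic group $\langle\alpha,u\rangle$. Then $E$ is abelian, as $\psi$ is central in it. The inner automorphisms in $D=E\cap\cA_0$ come from $\cK^\psi$, so $D$ is a finite $q'$-group; it is cyclic, because it embeds in $E/\langle\psi\rangle$. We have $E=D\times\langle\tau\rangle$ for a Steinberg endomorphism $\tau$. The preimage of $\langle\alpha\rangle$ is $D\times\langle\tau^q\rangle$, this being the only subgroup of index $q$ in $E$.

Suppose that $u$ centralizes $\cent S\alpha$. By coprime action, $u$ then centralizes $\cent{\cK^\psi}{\alpha}$, which means that
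\begin{equation}\label{fixed}
\cent{\cK}{D}^{\tau^q}=\cent{\cK}{D}^{\tau}.
\end{equation}
An algebraic automorphism of a simple algebraic group has infinitely many fixed points \cite[10.13]{St}, so the identity component of $\cent{\cK}{D}$ is nontrivial. By the Lang--Steinberg theorem it has a $\tau$-stable Borel subgroup. Either this is a nontrivial torus, or its unipotent radical contains a nontrivial $\tau$-stable closed connected abelian subgroup of exponent $r$. In both cases we obtain a nontrivial $\tau$-stable subgroup $\cU$ of $\cent{\cK}{D}$ which is a torus or a vector group. Some power $\tau^m$ is the Frobenius map of a $\GF{r^k}$-structure on $\cU$, and $\lambda=r^{k/m}$ is a positive integral power of $\sqrt r$.

Consider the endomorphism $\theta=1+\tau+\dots+\tau^{q-1}$ of $\cU$. Its kernel is fixed by $\tau^q$, hence it lies in $\cU^\tau$ by \eqref{fixed}. But $\theta$ acts on the $q'$-group $\cU^\tau\leq\cK^\psi$ as multiplication by $q$. Thus $\theta$ is injective, and therefore bijective. Its differential is invertible, since that of $\tau$ is nilpotent. So $\theta$ is an automorphism of the algebraic group $\cU$.

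If $\cU$ is a torus, then the eigenvalues of $\tau$ on its character group have modulus $\lambda\geq\sqrt2$. Those of $\theta$ have modulus at least $(\lambda^q-1)/(\lambda+1)>1$, which is impossible for an automorphism of a lattice.

If $\cU$ is a vector group, then its endomorphisms defined over $\GF{r^k}$ are the matrices of additive polynomials over this field, and they form a finitely generated module over $\GF r[\tau^m]$. Now $\theta^{-1}$ is one of them, as it commutes with $\tau^m$. Hence $\theta^{-1}$ is integral over $\GF r[\tau]$, and so $\theta$ is a unit of this ring. However, $\GF r[\tau]$ is a polynomial ring in $\tau$, because the powers of $\tau$ are distinct on $\cU$. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem A}

The first three lemmas of this section produce a class size divisible by the primes that are rigid for a given element. We begin with a reduction to solvable groups.

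\begin{lemma}\label{closure}
Let $q\geq5$ be rigid for $x$ in $G$. Then the subgroup generated by the Sylow $q$-subgroups of $G$ is solvable.
\end{lemma}

\begin{proof}
Let $Q\in\syl qG$ be centralized by $x$. By Lemma~\ref{inherit}(a) we may assume that the solvable radical of $G$ is trivial, and we have to show that $Q=1$. If not, then the socle of $G$ has a simple direct factor $S$ which is not centralized by $Q$. Note that $q\nmid|S|$, as $G$ has a normal $q$-complement.

Let $\ell$ be the number of $\langle x\rangle$-conjugates of $S$, and let $\alpha$ be the automorphism of $S$ induced by $x^\ell$. For every $s\in\cent S\alpha$, the product $ss^x\cdots s^{x^{\ell-1}}$ commutes with $x$, hence with $Q$ by \eqref{central}. A group with a fixed-point-free automorphism is solvable \cite{R}, so we can take $s\neq1$. It follows that $Q$ stabilizes the set of $\langle x\rangle$-conjugates of $S$, and therefore normalizes each of them. But then $Q$ centralizes every $s\in\cent S\alpha$. Since some element of $Q$ induces an automorphism of order $q$ on $S$, this contradicts Lemma~\ref{simple}.
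\end{proof}

The following orbit theorem is the main step.

\begin{lemma}\label{orbit}
Let $V$ be a finite faithful irreducible module, over a prime field, for the solvable group $G$. Let $x\in G$, and let $\pi$ be a set of prime divisors of $|G|$ which are rigid for $x$ in $G$. Assume that $G$ has a normal Sylow $q$-subgroup for each $q\in\pi\cap\{2,3\}$. Then there exists a nonzero $v\in V$ such that every prime in $\pi$ divides $|G:\cent Gv|$.
\end{lemma}

\begin{proof}
A nontrivial normal subgroup of $G$ fixes no nonzero vector, so we may assume that $2,3\notin\pi$. For $q\in\pi$, let $Q_q$ be the Sylow $q$-subgroup centralized by $x$. By \eqref{central}, these subgroups generate an abelian group $A$, which commutes with $x$.

Write $V=\bigoplus_{i\in\Omega}V_i$, where $G$ permutes the summands transitively and the stabilizer $G_i$ of $V_i$ acts irreducibly and primitively on $V_i$ (possibly $|\Omega|=1$). Let $B$ be the kernel of the action of $G$ on $\Omega$, and let $\pi_0$ be the set of $q\in\pi$ such that $Q_q\leq B$.

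We first deal with the primes outside $\pi_0$. The group $A$ permutes the $\langle x\rangle$-orbits on $\Omega$. Choose one $\langle x\rangle$-orbit from each orbit of this action, and let $\Sigma\subseteq\Omega$ be the union of the chosen ones. Let $v$ be any vector whose component in $V_i$ is nonzero exactly when $i\in\Sigma$, and suppose that $q\in\pi$ does not divide $|G:\cent Gv|$. The setwise stabilizer of $\Sigma$ contains both $\cent Gv$ and $x$, so it contains $Q_q$ by Lemma~\ref{inherit}(b). By the choice of $\Sigma$, the group $Q_q$ stabilizes every $\langle x\rangle$-orbit in $\Sigma$. As $A$ is abelian, $Q_q$ then stabilizes every $\langle x\rangle$-orbit in $\Omega$, and so $Q_q\leq B$. Thus all primes in $\pi\setminus\pi_0$ divide $|G:\cent Gv|$.

Now fix an $\langle x\rangle$-orbit $\{1,\dots,\ell\}\subseteq\Sigma$, labelled so that $V_i=V_1x^{i-1}$, and set $U=V_1\oplus\dots\oplus V_\ell$. For $q\in\pi_0$, all Sylow $q$-subgroups of $G$ lie in $B$. It is therefore enough to find $w\in U$, with all its $\ell$ components nonzero, which is fixed by no Sylow $q$-subgroup of $G$ for any $q\in\pi_0$. Indeed, we then obtain $v$ by adding to $w$ arbitrary nonzero components in the remaining positions of $\Sigma$.

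Put $H=G_1/\cent{G_1}{V_1}$. Every $q\in\pi_0$ divides $|H|$, because $Q_q$ acts nontrivially on some $V_i$ and $G$ is transitive on $\Omega$. Also, every Sylow $q$-subgroup of $G$ maps onto a Sylow $q$-subgroup of $H$. If the second alternative of Lemma~\ref{MW} holds for $H$, then it provides a suitable first component of $w$, and we are done. So we may assume that $V_1$ is a field $\FF$ and that $H\leq\Gamma(V_1)$.

If $q\in\pi_0$ and $\cent{V_1}{Q_q}=0$, then no Sylow $q$-subgroup fixes a nonzero vector of $V_1$, and $q$ imposes no condition on $w$. Let $\pi_1$ consist of the other primes in $\pi_0$. For $q\in\pi_1$ the group $Q_q$ induces no nontrivial scalar on $V_1$, and so neither does $\prod_{q\in\pi_1}Q_q$. By Hilbert's Theorem~90, this product fixes a nonzero vector of $V_1$, which after rescaling we may take to be $1\in\FF$. Identify $V_i$ with $\FF$ by means of $x^{i-1}$, so that $U=\FF^\ell$. As $A$ commutes with $x$, each $Q_q$ with $q\in\pi_1$ now acts on $U$ as a nontrivial group of field automorphisms, applied to all coordinates at once.

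Let $X=(\FF^\times)^\ell$ act on $U$ by coordinatewise multiplication, and let $\varphi$ be the field automorphism associated with the action of $x^\ell$ on $V_1$. The transformation of $U$ induced by $x$ normalizes $X$, and
\[
(c_1,\dots,c_\ell)^x=(c_\ell^{\varphi},c_1,\dots,c_{\ell-1})\qquad\text{for }(c_1,\dots,c_\ell)\in X.
\]
The normal subgroup $B$ acts semilinearly on every coordinate. Hence its derived subgroup $B'$ induces on $U$ an $x$-invariant subgroup $K$ of $X$.

We claim that $w=(\zeta,1,\dots,1)$ is as required, where $\zeta$ generates $\FF^\times$. Suppose, on the contrary, that $w$ is fixed by a Sylow $q$-subgroup for some $q\in\pi_1$. Write $Q=Q_q$, let $\FF_0$ be the fixed field of $Q$, and set $X_0=(\FF_0^\times)^\ell=\cent XQ$. The Sylow $q$-subgroups of $G$ lie in $B'Q$, so they are conjugate under $B'$. It follows that $w$, viewed as an element of $X$, lies in $KX_0$. Now $KX_0$ is an $x$-invariant subgroup of $X$, and the $\langle x\rangle$-conjugates of $w$ generate $X$. Therefore
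\[
X=KX_0.
\]

The order of $\varphi$ divides $o(x)$, so it is prime to $q$. By Galois theory there exists $c\in\FF\setminus\FF_0$ with $c^\varphi=c$. The element $(c,\dots,c)$ of $X\setminus X_0$ is fixed by $x$, and it is congruent modulo $X_0$ to some $k\in K$. Thus $k\notin X_0$ and $k^x\in X_0k$. Use bars for images under the action of $B\langle x\rangle$ on $U$. Then $k$ does not centralize $\overline Q$, hence it does not normalize $\overline Q$. So $\overline Q$ and $\overline Q^{\,k}$ are distinct Sylow $q$-subgroups of $\overline{B\langle x\rangle}$, and both are normalized by $\overline x$. As $q$ is rigid for $x$ in $B\langle x\rangle$, this contradicts Lemma~\ref{inherit}(a).
\end{proof}

\begin{lemma}\label{second}
Let $x$ be an element of the group $G$, and let $\pi\subseteq\rho^*(G)$ be a nonempty set of primes which are rigid for $x$ in $G$. Assume that $|\syl qG|$ is a prime power for each $q\in\pi\cap\{2,3\}$. Then there exists $y\in G$ such that $\pi$ is properly contained in $\pi_G(y)$.
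\end{lemma}

\begin{proof}
For $q\in\pi$, let $M_q$ be the normal subgroup generated by the Sylow $q$-subgroups of $G$. If $q\geq5$, then $M_q$ is solvable by Lemma~\ref{closure}. Suppose that $q\leq3$, and that $|\syl qG|$ is a power of the prime $t$. Take $Q\in\syl qG$, let $R$ be the normal $q$-complement of $G$, and let $T$ be a $Q$-invariant Sylow $t$-subgroup of $R$. Then $R=\cent RQT$, so $[R,Q]=[T,Q]$ is a normal $t$-subgroup of $G$. Hence $M_q=[R,Q]Q$ is solvable in this case too.

Let $Y$ be the solvable group generated by $x$ and by the $M_q$, for $q\in\pi$. For these primes we have $\syl qY=\syl qG$, so they are rigid for $x$ in $Y$. Each of them divides $|Y:\fit Y|$, since otherwise a Sylow $q$-subgroup of $G$ would be normal, and thus central. By the previous paragraph, $Y/\fit Y$ has a normal Sylow $q$-subgroup if $q\in\pi\cap\{2,3\}$.

By Gasch\"utz's theorem, $\fit Y/\frat Y$ is a direct sum of irreducible $Y$-modules $W_1,\dots,W_n$, and its centralizer in $Y$ is $\fit Y$. Let $\pi_j$ be the set of primes in $\pi$ that divide $|Y:\cent Y{W_j}|$, so that $\pi$ is the union of the $\pi_j$. By Lemmas~\ref{inherit}(a) and~\ref{orbit}, there exists $v_j\in W_j$ such that all primes in $\pi_j$ divide $|Y:\cent Y{v_j}|$. Let $y\in\fit Y$ be a preimage of $v_1+\dots+v_n$. For $q\in\pi$, the element $y$ centralizes no Sylow $q$-subgroup of $Y$, and hence none of $G$. Thus $\pi\subseteq\pi_G(y)$.

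Finally, $G$ has a normal Hall $\pi'$-subgroup, and this subgroup contains $x$. If $\pi_G(y)=\pi$, then it lies in $\cent Gy$, so $y\in\cent Gx$. By \eqref{central}, no prime of $\pi$ would then belong to $\pi_G(y)$. Hence the inclusion is proper.
\end{proof}

We can now prove Theorem A, in the following form.

\begin{theorem}
Let $G$ be a nonabelian group, and let $\cS$ be either $\rho^*(G)$ or a subset of $\rho^*(G)\setminus\{2,3\}$. Then there exist $x,y\in G$ and a set $\pi\subseteq\cS$, properly contained in $\pi_G(y)$, such that
\[
|\cS|\leq 2\,|\cS\cap\pi_G(x)|+|\pi|.
\]
In particular, $|\rho^*(G)|\leq3\sigma^*(G)-1$, and one of $\pi_G(x)$ and $\pi_G(y)$ contains at least one third of the primes in $\cS$.
\end{theorem}

\begin{proof}
Set $\delta=\rho^*(G)\cap\beta(G)$. Then $G$ has a normal Hall $\delta'$-subgroup $N$, and $\overline G=G/N$ is abelian. For $q\in\delta$ and $Q\in\syl qG$, the Frattini argument applied to $NQ$ gives $G=N\cent GQ$.

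For $t\in\cS\setminus\delta$, let $C_t=\cent GTN/N$, where $T\in\syl tG$. As $\overline G$ is abelian, $C_t$ does not depend on the choice of $T$. We split $\cS\setminus\delta$ into the two sets
\[
\gamma_0=\{t\in\cS\setminus\delta : C_t=\overline G\},\qquad
\gamma_1=\{t\in\cS\setminus\delta : C_t\neq\overline G\}.
\]
For every $t\in\gamma_1$ we choose a prime divisor $f(t)\in\delta$ of $|\overline G:C_t|$, and we put
\[
\delta_1=f(\gamma_1),\qquad \delta_0=(\cS\cap\delta)\setminus\delta_1 .
\]

We first observe that $f$ can be chosen so that $|\syl qG|$ is a prime power for each $q\in\delta_0\cap\{2,3\}$. Here we may assume $\cS=\rho^*(G)$. Let $q\in\delta$ and $Q\in\syl qG$, and let $t$ be a prime divisor of $|\syl qG|=|G:\cent GQ|$. Then $t$ divides $|N|$, and no Sylow $q$-subgroup of $G$ commutes with a Sylow $t$-subgroup $T$. So $q$ divides $|G:\cent GT|=|\overline G:C_t|\cdot|N:\cent NT|$. Hence $t\in\gamma_1$, and $q$ is an admissible value for $f(t)$. If $|\syl qG|$ is not a prime power, then there are at least two such primes $t$. We can therefore use different ones for $q=2$ and $q=3$, and put into $\delta_1$ every $q\in\delta\cap\{2,3\}$ for which $|\syl qG|$ is not a prime power.

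Next, we select a coset of $N$. Let $q\in\delta_1$, and let $n_q=|f^{-1}(q)|\geq1$. Each of the $n_q$ groups $C_t$ with $f(t)=q$ meets the Sylow $q$-subgroup of $\overline G$ in a proper subgroup. On average, then, a $q$-element of $\overline G$ lies outside $C_t$ for at least $n_q/2$ of these primes $t$. The identity lies outside none of them, so some $q$-element $a_q$ lies outside $C_t$ for at least $(n_q+1)/2$ of them. Put $a=\prod_{q\in\delta_1}a_q$. If $a_q\notin C_t$ then $a\notin C_t$, and no element of the coset $a$ centralizes a Sylow $t$-subgroup of $G$. Summing over $q\in\delta_1$, we get
\begin{equation}\label{first}
2\,|\gamma_1\cap\pi_G(x)|\geq|\gamma_1|+|\delta_1|\qquad\text{for every } x\in a .
\end{equation}

Now let $p\in\gamma_0\cup\delta_0$. Every $P\in\syl pG$ satisfies $G=N\cent GP$, so it is centralized by exactly $|N|/|G:\cent GP|$ elements of $a$. Therefore
\[
\frac1{|N|}\sum_{x\in a}\nu_p(x)=\frac{|G:\norm GP|}{|G:\cent GP|}=\frac1{|\norm GP:\cent GP|}.
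\]
This average is at most $1/2$ for $p\in\gamma_0$, and it equals $1$ for $p\in\delta_0$. Hence there exists $x\in a$ such that
\[
\sum_{p\in\gamma_0}\bigl(2-2\nu_p(x)\bigr)+\sum_{p\in\delta_0}\bigl(2-\nu_p(x)\bigr)\geq|\gamma_0|+|\delta_0|.
\]
Let $\pi=\{p\in\delta_0:\nu_p(x)=1\}$. A term on the left-hand side equals $2$ if $p\in\pi_G(x)$, equals $1$ if $p\in\pi$, and is at most $0$ otherwise. Thus
\[
2\,|(\gamma_0\cup\delta_0)\cap\pi_G(x)|+|\pi|\geq|\gamma_0|+|\delta_0|,
\]
and adding \eqref{first} we obtain $2\,|\cS\cap\pi_G(x)|+|\pi|\geq|\cS|$.

It remains to find $y$. If $\pi$ is empty, any noncentral element will do. Otherwise, note that no prime in $\delta_0$ divides $o(x)$, because $N$ is a $\delta'$-group and $a$ is a $\delta_1$-element of $\overline G$. So the primes in $\pi$ are rigid for $x$ in $G$. By our choice of $f$, Lemma~\ref{second} applies and provides $y$.
\end{proof}

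\section{Proof of Theorem B}

As in the examples of Casolo and Dolfi \cite{CD1}, we let a $2$-group invert cyclic groups of distinct prime orders through all the nontrivial characters of an elementary abelian quotient. To get within a constant of Theorem A, we also need a module on which every element with nontrivial image in that quotient acts without nonzero fixed vectors. Groups with such modules were constructed by Malestein and Putman \cite[Proposition 2.3]{MP} for a problem on coverings of surfaces, and we use a variant of their construction.

\begin{proof}[Proof of Theorem B]
Let $n\geq\max\{s,2\}$ be a power of $2$. Let $R$ be the ring of skew polynomials in $\xi$ over $\GF{2^n}$, with $\xi c=c^2\xi$, taken modulo $\xi^{n+1}$. Consider the $2$-group $E=1+R\xi$, in which $z=1+\xi^n$ is a central involution. For $e=1+c\xi+\cdots\in E$ we have
\[
e^n=1+(c\xi)^n=1+c^{2^n-1}\xi^n,
\]
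so $e^n=z$ whenever $c\neq0$. Such an element $e$ is not central, as it does not commute with $1+d\xi$ for $d\notin\{0,c\}$. The map $e\mapsto c$ is a homomorphism onto the additive group of $\GF{2^n}$. We choose a subgroup $E_0$ of index $2^s$ in $E$ which contains its kernel.

Put $m=2^{s-1}$. Choose distinct odd primes $t_\chi$, indexed by the $2m-1$ nontrivial characters $\chi:E/E_0\to\{\pm1\}$, and further distinct odd primes $p_1,\dots,p_m$ and $r$ with $r\equiv1\pmod{p_1\cdots p_m}$. Let $C$ be the direct product of cyclic groups of the orders $t_\chi$, where $E$ acts on the factor of order $t_\chi$ through $\chi$. Let $W=(1-z)\GF r[E]$, a nonzero $E$-module on which $z$ acts as $-1$. Finally, let $P\leq\GF r^\times$ have order $p_1\cdots p_m$, acting on $W$ by scalar multiplication and trivially on $C$. We define
\[
G=(C\times W)\rtimes(E\times P).
\]
This group is solvable, and none of its nontrivial Sylow subgroups is central. So $|\rho^*(G)|=(2m-1)+m+2=3m+1$.

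Let $g\in G$ have image $e$ in $E$. Then $t_\chi\in\pi_G(g)$ if and only if $\chi(e)=-1$. If $e\in E_0$, it follows that $\pi_G(g)\subseteq\{2,r,p_1,\dots,p_m\}$.

If $e\notin E_0$, then $\pi_G(g)$ contains exactly $m$ of the primes $t_\chi$, and it contains $2$ because $e$ is not central in $E$. Moreover $g^{n|P|}$ acts on $W$ as $-1$, so $\cent Wg=0$. Hence $r\in\pi_G(g)$, and all elements of the coset $Wg$ are conjugate under $W$. One of them lies in $CE\times P$ and thus centralizes $P$, so no $p_i$ belongs to $\pi_G(g)$. In this case, then, $|\pi_G(g)|=m+2$.

We conclude that $\sigma^*(G)=m+2$ and $|\rho^*(G)|=3\sigma^*(G)-5$.
\end{proof}

Any $s-1$ elements of $E/E_0$ lie in the kernel of some nontrivial $\chi$. So at least $s$ class sizes of $G$ are needed to cover $\rho^*(G)$, as stated in the Introduction.

\end{document}
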